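\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Sidon subsets of density $6/11$ in $(4,5)$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite set $A\subset\mathbb R$ is a $(4,5)$-set if any four of its elements span at least five different distances. Erd\H{o}s asked for the largest $c_*$ such that every $(4,5)$-set with $n$ elements has a Sidon subset with at least $c_*n$ elements. Ma and Tang recently proved that $\frac9{17}\le c_*\le\frac47$. We show that for $n\ge2$ there is always a Sidon subset with at least $(6n+4)/11$ elements, so that
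$$
c_*\ge\frac6{11}.
$$
The bound is attained at $n=14$. It follows from the inequality $11\tau\le 3n+2m$ for the transversal number of the class of $3$-uniform hypergraphs that arises in the reduction of Gy\'arf\'as and Lehel. Infinitely many connected hypergraphs in this class show that $\frac6{11}$ is the best constant the reduction can give.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We call a finite set $S\subset\mathbb R$ a \emph{Sidon} set if the equation $x+y=u+v$ holds in $S$ only when $\{x,y\}=\{u,v\}$. We write $h(A)$ for the size of a largest Sidon subset of a finite set $A\subset\mathbb R$.

Ma and Tang~\cite{MaTa26} studied $h(A)$ for two classes of sets that are nearly Sidon. For weak Sidon sets they found the exact minimum. For the smaller class of $(4,5)$-sets they left a gap, and this gap is our subject.

\subsection{\texorpdfstring{A problem of Erd\H{o}s on $(4,5)$-sets}{A problem of Erdos on (4,5)-sets}}

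A finite set $A\subset\mathbb R$ is a \emph{$(4,5)$-set} if the six distances between any four of its elements take at least five values. Let $f(n)$ be the minimum of $h(A)$ over all $(4,5)$-sets with $n$ elements. The following question is Problem~\#757 in Bloom's collection~\cite{EP757}.

\begin{problem}[Erd\H{o}s~\cite{Er97b}]
Determine the largest constant $c_*$ such that $f(n)\ge c_*n$ for all $n$.
\end{problem}

Gy\'arf\'as and Lehel~\cite{GyLe95} showed that $\frac12+\frac1{141\cdot76}\le c_*\le\frac35$. Ma and Tang~\cite{MaTa26} proved that $f(n)/n$ tends to $c_*$ and that
\[
\frac9{17}\le c_*\le\frac47.
\]
Their upper bound comes from a $(4,5)$-set with $14$ elements and $h(A)=8$. Our main result raises the lower bound from $0.529\ldots$ to $0.545\ldots$, and shows that their example is optimal for its size.

\begin{theorem}\label{thm:main}
For every $n\ge2$,
\[
f(n)\ge\frac{6n+4}{11}.
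\]
In particular, $c_*\ge\frac6{11}$ and $f(14)=8$.
\end{theorem}

\subsection{A transversal problem}

Both earlier lower bounds use the \emph{A.P.-hypergraph} $H(A)$ of~\cite{GyLe95}, whose vertices are the elements of $A$ and whose edges are the $3$-term arithmetic progressions in $A$. For a hypergraph $H$, let $n_H$ and $m_H$ be the numbers of vertices and edges, and let $\tau(H)$ be the least size of a \emph{transversal}, that is, a vertex set meeting every edge. A hypergraph is \emph{linear} if any two edges share at most one vertex. Let $F_7$ be the hypergraph with \emph{centre} $o$ and the five edges
\[
\{o,x_j,y_j\}\quad(j=1,2,3),\qquad \{x_1,x_2,x_3\},\qquad\{y_1,y_2,y_3\}.
\]

\begin{definition}
A $3$-uniform hypergraph is \emph{admissible} if it is linear, has no subhypergraph isomorphic to $F_7$, and every set of $s\ge2$ vertices contains at most $s-2$ edges.
\end{definition}

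If $A$ is a $(4,5)$-set, then $H(A)$ is admissible and $h(A)=|A|-\tau(H(A))$; see Lemma~\ref{lem:ap}. Ma and Tang obtained the constant $\frac9{17}$ from the inequality $17\tau(H)\le5n_H+3m_H$, which Henning and Yeo~\cite{HeYe21} proved for all linear $F_7$-free $3$-uniform hypergraphs. For admissible hypergraphs we prove a stronger one.

\begin{theorem}\label{thm:tau}
Every admissible hypergraph $H$ satisfies $11\tau(H)\le3n_H+2m_H$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $k\ge0$ there is a connected admissible hypergraph with $11k+3$ vertices, $11k+1$ edges and transversal number $5k+1$.
\end{theorem}

Thus the smallest possible value of $1-\tau(H)/n_H$ for admissible $H$ tends to exactly $\frac6{11}$ as $n_H\to\infty$. We do not determine $c_*$, since we do not claim that the hypergraphs of Theorem~\ref{thm:sharp} are A.P.-hypergraphs. The theorem does show that a lower bound above $\frac6{11}$ would need a property of $(4,5)$-sets beyond admissibility.

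\subsection{Proof strategy}

A minimal counterexample to Theorem~\ref{thm:tau} is connected, $\tau$-critical and of maximum degree at most three. For such hypergraphs we aim at the auxiliary inequality
\begin{equation}\label{eq:aux}
33\tau(H)\le7n_H+8m_H+6,
\end{equation}
which suffices because $m_H\le n_H-2$ and $\tau(H)$ is an integer. We delete one or two vertices and pass to a critical subhypergraph. Each of its components costs a constant in~\eqref{eq:aux}. The number of components is controlled by the number of deleted edges, through a version of Tarsi's lemma on minimal unsatisfiable formulas (see Aharoni and Linial~\cite{AhLi86}; for a related count in connected critical hypergraphs, see Stehl\'ik~\cite{St05}). When this count is tight, the components have pairs of vertices that lie in no common minimum transversal. We prove simultaneously that such pairs force slack in~\eqref{eq:aux}.

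There is one obstruction. A \emph{gadget}, obtained from $F_7$ by replacing one edge with two, can be hung on such a pair, and this can violate~\eqref{eq:aux}. We therefore carry a correction term for hanging gadgets, in the spirit of the terms for exceptional subhypergraphs used by Henning and Yeo~\cite{HeYe20}. The term vanishes for a minimal counterexample to Theorem~\ref{thm:tau}. None of the proofs below uses a computer.

\subsection{Paper organization}

Section~\ref{sec:prelim} contains the facts we need on A.P.-hypergraphs, critical hypergraphs and gadgets. Section~\ref{sec:weighted} proves the corrected form of~\eqref{eq:aux}. Section~\ref{sec:main} deduces Theorems~\ref{thm:tau} and~\ref{thm:main}, and gives the construction for Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{A.P.-hypergraphs}

The following facts are due to Gy\'arf\'as and Lehel.

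\begin{lemma}[\cite{GyLe95,MaTa26}]\label{lem:ap}
If $A$ is a $(4,5)$-set, then $H(A)$ is admissible and $h(A)=|A|-\tau(H(A))$.
\end{lemma}

The formula for $h(A)$, the edge count and linearity are proved in \cite[Proposition~2.2 and Lemmas~2.3--2.5]{MaTa26}; the edge count is applied to each subset of $A$. The absence of $F_7$ is \cite[Proposition~2.6]{GyLe95}.

\subsection{Critical hypergraphs}

From now on all hypergraphs are $3$-uniform and linear. We write $H-U$ for the result of deleting the vertices of $U$ and all edges that meet $U$. Two vertices are \emph{adjacent}, or \emph{neighbours}, if they lie in a common edge.

A hypergraph is \emph{critical} if it has no isolated vertex and deleting any edge lowers $\tau$. A \emph{block} is a connected critical hypergraph with at least one edge. The components of a critical hypergraph are blocks. A \emph{kernel} of $H$ is a critical subhypergraph with the same transversal number as $H$.

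For an edge $e$ of a critical hypergraph $H$, let $T_e$ be a set of $\tau(H)-1$ vertices meeting all other edges. It misses $e$. Adding a vertex of $e$ to $T_e$ shows that every vertex lies in a minimum transversal.

Two distinct vertices are \emph{exclusive} if no minimum transversal contains both. A vertex of degree one is exclusive with each of its neighbours. In a block with more than one edge, no edge $e$ has two vertices of degree one. Indeed, let $e'$ be another edge through the third vertex $z$ of $e$. Then $T_{e'}$ contains a vertex of $e\setminus\{z\}$, and exchanging it for $z$ gives a transversal that is too small.

The next lemma is our version of Tarsi's lemma.

\begin{lemma}\label{lem:hall}
Let $H$ be a block and $K$ a proper critical subhypergraph with components $C_1,\dots,C_k$. Let $\cE\subseteq E(H)\setminus E(K)$ contain every edge outside $K$ that meets $V(K)$. Put $\kappa_i=1$ if two vertices of $C_i$ lying on edges of $\cE$ are exclusive in $C_i$, and $\kappa_i=2$ otherwise. For nonempty $I\subseteq\{1,\dots,k\}$, let $K_I=\bigcup_{i\in I}C_i$ and let $N(I)$ be the set of edges of $\cE$ that meet $K_I$. Then:
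\begin{enumerate}[label=\textup{(\roman*)}]
\item no minimum transversal of $K_I$ meets all edges of $N(I)$;
\item $|N(I)|\ge1+\sum_{i\in I}\kappa_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then $\tau(H)\le\tau(K_I)+\tau(H-V(K_I))$. By criticality, $H$ is the disjoint union of $K_I$ and $H-V(K_I)$. By connectivity $H=K_I$, a contradiction.

Suppose that (ii) fails, and take a minimal such $I$. Let $\cE'\subseteq N(I)$ be nonempty, and let $I'\subseteq I$ index the components that $\cE'$ meets. By minimality,
\[
|\cE'|\le|N(I)|-|N(I\setminus I')|\le\sum_{i\in I'}\kappa_i,
\]
where $N(\emptyset)=\emptyset$. By Hall's theorem we can assign each edge of $N(I)$ to a component of $K_I$ that it meets, with at most $\kappa_i$ edges assigned to $C_i$. Each $C_i$ has a minimum transversal meeting its assigned edges. This contradicts (i).
\end{proof}

\subsection{Gadgets}

In this subsection all degrees are at most three. We have $\tau(F_7)=3$, and any two vertices of $F_7$ lie in a transversal of size three.

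\begin{definition}
Let $e_0=\{d,d',d''\}$ be an edge of $F_7$.

Replacing $e_0$ by $\{d,d',z\}$, where $z$ is a new vertex, gives a \emph{split $F_7$} with \emph{tip} $z$ and \emph{twin} $d''$.

Replacing $e_0$ by $\{d,d',p\}$ and $\{d,d'',q\}$, where $p\ne q$ are new vertices, gives a \emph{gadget}. Its \emph{core} is $Z=V(F_7)$ and its \emph{ends} are $p$ and $q$. The two new edges are \emph{outer} and the other four are \emph{inner}. A \emph{cover} of the gadget is a $3$-subset of $Z$ that meets all six edges.
\end{definition}

\begin{lemma}\label{lem:gadget}
Every gadget has the following properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item Each vertex of $Z$ lies in a cover.
\item Any two vertices of $Z$ lie in a $3$-subset of $Z$ that meets all six edges, except possibly one outer edge.
\item Five vertices of $Z$ have degree two and the other two have degree three. Among the five, the pairs that lie in no cover form a subgraph of a $5$-cycle.
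\item Some three inner edges have no common vertex. Each vertex of $Z\setminus e_0$ lies in a $2$-set meeting all inner edges, and every such $2$-set misses $e_0$.
\end{enumerate}
Moreover, a split $F_7$ has transversal number three, and its tip is exclusive only with vertices of $e_0$.
\end{lemma}

\begin{proof}
The degree bound gives $d\ne o$. By symmetry $d=x_3$, and $e_0$ is $\{x_1,x_2,x_3\}$ or $\{o,x_3,y_3\}$. In both cases the vertices of degree two are $x_1,x_2,y_1,y_2,y_3$, and
\[
\{x_3,o,y_j\},\qquad\{x_3,y_1,y_2\},\qquad\{x_3,x_1,y_2\},\qquad\{x_3,x_2,y_1\}
\]
are covers. So is $\{x_1,x_2,y_3\}$ in the first case, and so are the sets $\{o,x_j,y_3\}$ in the second. This proves (G1), and (G3) with the cycle $x_1y_1y_3y_2x_2$. For (G2), take a transversal of $F_7$ of size three through the two vertices; it meets $e_0$ and hence an outer edge.

The edges $\{o,x_1,y_1\}$, $\{o,x_2,y_2\}$ and $\{y_1,y_2,y_3\}$ are inner and have no common vertex. The $2$-sets in (G4) can be taken to be $\{o,y_j\}$ in the first case, and $\{x_1,y_2\}$ and $\{x_2,y_1\}$ in the second. Any such set misses $e_0$ because $\tau(F_7)=3$.

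Finally, splitting a vertex cannot lower $\tau$, and a $2$-set from (G4) together with the tip is a transversal of the split $F_7$.
\end{proof}

Let $G$ be a gadget that is a subhypergraph of $H$. An \emph{attachment} of $G$ is an edge of $H$, not in $G$, that meets the core. We call $G$ \emph{pendant} if it has no attachment, and \emph{light} if it has at most one.

\begin{lemma}\label{lem:pendant}
\begin{enumerate}[label=\textup{(\roman*)}]
\item No two vertices in the core of a pendant gadget of a block are exclusive.
\item Suppose that $H$ contains a copy of $F_7$ minus an edge, with vertex set $Z$. If two pendant gadgets of $H$ have disjoint cores $Z_1$ and $Z_2$, then $Z$ misses $Z_1$ or $Z_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z$ be the core and take a set $S$ through the two vertices as in (G2). Say $S$ meets every edge of the gadget except possibly $\{d,d',p\}$. Let $e=\{d,d'',q\}$. If $|T_e\cap Z|\ge3$, then replacing $T_e\cap Z$ by a cover gives a transversal that is too small. So $|T_e\cap Z|=2$, and (G4) gives $p\in T_e$. Hence $(T_e\setminus Z)\cup S$ is a minimum transversal.

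(ii) Suppose that $Z$ meets both cores. An edge meeting $Z_j$ has at least two vertices in $Z_j$, so no edge meets both cores. Each of the four edges of the copy has two vertices that lie on further edges of the copy. Hence each $Z_j$ meets at least two of the four edges, and these edges split into two pairs. Each pair spans at least five of the seven vertices of $Z$, so the pairs share at least three vertices. These vertices lie outside $Z_1$. But the pair meeting $Z_1$ has at most two vertices outside $Z_1$.
\end{proof}

Let $\cG$ be a family of pendant gadgets with disjoint cores in a block. We call $\cG$ \emph{flexible} if each vertex outside the cores lies in a minimum transversal that has three vertices in every core. The empty family is flexible.

\begin{lemma}\label{lem:flex}
Let $\cG$ be flexible. Prescribe one vertex in each core and one further vertex $w$ anywhere. Then some minimum transversal contains all prescribed vertices and has three vertices in every core.
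\end{lemma}

\begin{proof}
If $w$ is outside the cores, apply the definition to $w$ and use (G1) to change the transversal inside each core. If $w$ is in a core, use (G2) in that core, and apply the definition to the end of the outer edge that may be missed. This end lies in no core, because the gadgets are pendant.
\end{proof}

\section{A weighted inequality for blocks}\label{sec:weighted}

Let $\cB$ be the class of $F_7$-free blocks that have maximum degree at most three and are not $3$-regular. Any block contained in a member of $\cB$ belongs to $\cB$. For $C\in\cB$, put
\[
b(C):=7n_C+8m_C+8-33\tau(C).
\]
Then~\eqref{eq:aux} says that $b\ge2$. A single edge has $b=4$, and a split $F_7$ has $b=5$. Neither contains a gadget.

\begin{proposition}\label{prop:key}
Each $C\in\cB$ can be given a family $\cG(C)$ of pendant gadgets with disjoint cores so that $\beta(C):=b(C)+2|\cG(C)|$ has the following properties.
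\begin{enumerate}[label=\textup{(\alph*)}]
\item $\beta(C)\ge2$. If $C$ has an exclusive pair or $\cG(C)\neq\emptyset$, then $\beta(C)\ge4$.
\item If a vertex $z$ is exclusive with two nonadjacent vertices, then $\beta(C)\ge7$, unless $C$ is a split $F_7$ with tip $z$.
\item If the graph of exclusive pairs contains a triangle or a $4$-cycle, then $\beta(C)\ge8$, unless $C$ is a single edge.
\item If $\beta(C)\le9$, then $\cG(C)$ is flexible.
\item If $\beta(C)\le5$ and $\cG(C)$ consists of one gadget, with core $Z$, then $C-Z$ is a block with $\tau(C-Z)=\tau(C)-3$ and $\beta(C-Z)=\beta(C)$.
\end{enumerate}
\end{proposition}

We use induction on the number of vertices plus the number of edges. A single edge satisfies the proposition. For the rest of this section, fix $H\in\cB$ with more than one edge, and assume the proposition for all smaller members of $\cB$. Part (b) will mostly be used in the following form.

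\begin{lemma}\label{lem:use}
Let $C$ be a block properly contained in $H$, with $\beta(C)\le6$. Let $e\in E(H)\setminus E(C)$ have at least two vertices in $C$, and let $z$ be exclusive in $C$ with every vertex of $e\cap V(C)$. Then $C$ is a split $F_7$, the vertex $z$ is its tip, and $C$ together with $e$ is a gadget with core $V(C)\setminus\{z\}$. No other vertex has the property assumed of $z$.
\end{lemma}

\begin{proof}
By linearity, the vertices of $e\cap V(C)$ are pairwise nonadjacent in $C$. So (b) shows that $C$ is a split $F_7$ with tip $z$. By Lemma~\ref{lem:gadget}, $e\cap V(C)$ consists of the twin and one neighbour of $z$, which gives the gadget. A second vertex like $z$ would create a $4$-cycle of exclusive pairs, contrary to (c).
\end{proof}

\subsection{Two counting lemmas}

A \emph{reduction} of $H$ is a pair $(K,\cE)$ as in Lemma~\ref{lem:hall}, with $K$ nonempty, such that no minimum transversal of $K$ meets all edges of $\cE$. We keep the notation $C_i$, $k$ and $\kappa_i$, and write $J=|\cE|$ and $\beta_i=\beta(C_i)$. We call $C_i$ flexible if $\cG(C_i)$ is flexible; otherwise $\beta_i\ge10$.

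The members of the families $\cG(C_i)$ are the \emph{listed} gadgets, and their cores are the \emph{listed} cores. A listed gadget is \emph{touched} if an edge of $\cE$ meets its core. Let $g_i$ be the number of touched gadgets in $C_i$. A \emph{slot} of $C_i$ is a pair $(e,x)$ with $e\in\cE$ and $x\in e\cap V(C_i)$; let $\sigma_i$ be their number. Put $g=\sum g_i$, $\sigma=\sum\sigma_i$ and
\[
\Lambda:=\sum_{i=1}^k\beta_i+8(J-k-1)-2g.
\]

We will use three consequences of (a) and Lemma~\ref{lem:hall} without further comment.
\begin{itemize}
\item If $\beta_i<4$, then $C_i$ has no exclusive pair and no listed gadget, and it meets at least three edges of $\cE$.
\item We have $J\ge k+1$. If $J=k+1$, then all $\kappa_i=1$, and so all $\beta_i\ge4$.
\item If $k=2$ and $J=3$, then each component meets at least two edges of $\cE$, and any two edges of $\cE$ can be matched to the two components.
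\end{itemize}

\begin{lemma}\label{lem:count1}
Put $\gamma_i=\beta_i-8+2(\sigma_i-g_i)$, so that
\[
\Lambda=8J-8-2\sigma+\sum_i\gamma_i.
\]
If $C_i$ is flexible, then $\sigma_i\ge g_i+2$. We always have $\gamma_i\ge0$. We have $\gamma_i\ge2$ if $C_i$ is not flexible, or if $V(C_i)$ contains an edge of $\cE$ that meets no listed core.
\end{lemma}

\begin{proof}
If $C_i$ is flexible and $\sigma_i\le g_i+1$, then Lemma~\ref{lem:flex} gives a minimum transversal of $C_i$ through all its slots. This contradicts Lemma~\ref{lem:hall}(i). So $\gamma_i\ge0$ when $C_i$ is flexible and $\beta_i\ge4$. If $\beta_i<4$, then $g_i=0$ and $\sigma_i\ge3$, so again $\gamma_i\ge0$. If $C_i$ is not flexible, then $\gamma_i\ge\beta_i-8\ge2$.

An edge as in the last assertion gives $\sigma_i-g_i\ge3$, and it gives $\sigma_i\ge5$ when $\beta_i<4$. In both cases $\gamma_i\ge2$.
\end{proof}

\begin{lemma}\label{lem:count2}
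Suppose that $g\ge1$ and that no listed core meets exactly one edge of $\cE$. Suppose also that every edge of $\cE$ meets $K$, and that at least two edges of $\cE$ are not contained in $V(K)$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $k=g=1$, $J=3$ and $\Lambda=\beta_1+6\ge10$.
\item $\Lambda\ge11$, and $\Lambda\ge12$ if at least three edges of $\cE$ are not contained in $V(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_i$ be the number of slots of $C_i$ outside the listed cores. Then $2g_i\le\sigma_i-\omega_i$. Put
\[
t_i:=\beta_i-8+\omega_i+5\kappa_i.
\]
If $C_i$ is not flexible, then $t_i\ge2+5\kappa_i$. If $\kappa_i=2$, then $t_i\ge6$, since $\omega_i\ge3$ when $\beta_i<4$. If $C_i$ is flexible and $\kappa_i=1$, then its two exclusive slots lie outside the listed cores by Lemma~\ref{lem:flex}, and $t_i\ge3$.

\medskip\noindent\emph{Case 1: some component is not flexible.}
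Let $x=J-1-\sum\kappa_i\ge0$. Then
\[
\Lambda\ge8J-8-\sigma+\sum_i(\beta_i-8+\omega_i)=(3J-\sigma)-3+\sum_it_i+5x.
\]
Here $3J-\sigma$ is at least the number of edges of $\cE$ not contained in $V(K)$. So (ii) holds if $\sum t_i+5x\ge12$. Otherwise $x=0$, $k\le2$ and all $\kappa_i=1$, so $J=k+1$.

If $k=1$, then both edges of $\cE$ meet one listed core, and Lemma~\ref{lem:pendant}(i) contradicts the definition of a reduction. Let $k=2$. If $g=1$, then $\Lambda\ge10+4-2=12$.

Suppose that $g\ge2$. Take a touched gadget and two edges of $\cE$ meeting its core. By Lemma~\ref{lem:pendant}(i), a minimum transversal of its component meets both, so the third edge misses the other component. The two edges are therefore exactly those that meet the other component. If both components contain touched gadgets, then the third edge misses $K$. If one component contains two, then the two edges are contained in $V(K)$. Both conclusions contradict our hypotheses.

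\medskip\noindent\emph{Case 2: all components are flexible.}
Form a bipartite graph between $\cE$ and a set of \emph{units}. Each $C_i$ supplies one unit, or two if $\beta_i<4$, joined to the edges that meet $C_i$. Each touched gadget supplies one unit, joined to the edges that meet its core. By Lemma~\ref{lem:flex}, a matching of $\cE$ into the units would give a minimum transversal of $K$ meeting all of $\cE$. Hence some $\cE'\subseteq\cE$ has fewer than $|\cE'|$ neighbouring units. Note that $|\cE'|\ge2$.

Let $I'$ index the components met by $\cE'$, and let $I''$ index the others. Let $g'$ be the number of listed cores met by $\cE'$. Put $g''=g-g'$ and $\ell=J-|\cE'|$. Then $\Lambda=\Lambda'+\Lambda''$, where
\[
\Lambda'=\sum_{i\in I'}\beta_i+8(|\cE'|-|I'|-1)-2g',\qquad
\Lambda''=8\ell+\sum_{i\in I''}(\beta_i-8)-2g''.
\]
Let $k'$ be the number of $i\in I'$ with $\beta_i<4$, and write $|\cE'|-1=|I'|+k'+g'+y$ with $y\ge0$. Then
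\[
\Lambda'=\sum_{i\in I'}\beta_i+8k'+6g'+8y\ge4(|\cE'|-1)+2g'.
\]
If $\ell=0$, this gives $\Lambda\ge4(J-1)+2g$ with $J\ge k+g+1$. So $\Lambda\ge12$ unless (i) holds.

Let $\ell\ge1$. Since $\Lambda'\ge4$, it suffices to show that $\Lambda''\ge8$. Counting slots on the edges of $\cE\setminus\cE'$ gives $2g''\le3\ell-\sum_{I''}\omega_i$. If $I''$ is empty, then $\Lambda''\ge5\ell$; and if in addition $\ell=1$, then $g''=0$ and $\Lambda''=8$. If $I''$ is nonempty, then $\ell\ge1+\sum_{I''}\kappa_i$ by Lemma~\ref{lem:hall}, so $\Lambda''\ge5+\sum_{I''}t_i\ge8$.
\end{proof}

\subsection{Blocks with a light gadget}

Here we prove Proposition~\ref{prop:key} when $H$ has a light gadget $G$. Let $Z$ be its core, $p$ and $q$ its ends, and $j\in\{0,1\}$ its number of attachments. We choose $G$ with $j=1$ if this is possible; the choice is refined in Claim~\ref{cl:awkward}.

By (G1), $\tau(H)\le\tau(H-Z)+3$. By (G4), there is an inner edge $e$ with $|T_e\cap Z|\ge2$. Hence $\tau(H-Z)=\tau(H)-3$. This number is positive, because $H$ is critical and properly contains a split $F_7$.

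Let $K$ be a kernel of $H-Z$, and let $\cE$ consist of all edges outside $K$ except the inner edges of $G$. Thus $\cE$ consists of the two outer edges, the attachment if there is one, and $J-2-j$ \emph{extra} edges of $H-Z$. Two vertices of $Z$ meet all inner edges, so $(K,\cE)$ is a reduction.

Let $\cG(H)$ consist of the untouched listed gadgets, together with $G$ if $j=0$. Let $r$ be the number of vertices of $H-Z$ outside $K$, and write $\sigma=3J-4-j-\delta$, where $\delta\ge0$. Counting vertices and edges gives
\[
b(H)=\sum_i b(C_i)+8(J-k-1)+7r-2.
\]
With Lemma~\ref{lem:count1}, we obtain
\begin{equation}\label{eq:light}
\beta(H)=\Lambda+7r-2j=2J+2\delta+7r+\sum_i\gamma_i.
\end{equation}
As $J\ge2$, this proves (a).

Call $G$ \emph{awkward} if $j=1$, $J=3$, $r=0$, $\beta(H)\le9$ and some $C_i$ is not flexible. In that case $K=H-Z$.

\begin{claim}\label{cl:awkward}
If some gadget has exactly one attachment, then some such gadget is not awkward.
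\end{claim}

\begin{proof}
Let $G$ be awkward. By~\eqref{eq:light}, we have $\Lambda\le11$ and $\sigma=4$, and exactly one component is not flexible. If $k=1$, then $\Lambda\ge18-2g$, so $g=4$. If $k=2$, then each component has two slots, one on the attachment and one on an outer edge. Also $\Lambda\ge14-2g$, and the flexible component has $g_i=0$ by Lemma~\ref{lem:count1}. So the other component has $g_i=2$. In both cases:
\begin{itemize}
\item an end of $G$, say $p$, lies in the core $Z'$ of a listed gadget $G'$, and no other slot lies in $Z'$;
\item the two vertices of the attachment outside $Z$ lie in different components of $H-Z$, or in different listed cores.
\end{itemize}
The only attachment of $G'$ in $H$ is the outer edge $\{d,d',p\}$ of $G$. If $G'$ were awkward too, then $d$ and $d'$ would lie in different components of $H-Z'$, or in disjoint cores of two pendant gadgets of $H-Z'$. But $H-Z'$ contains the inner edges of $G$. They are connected, which excludes the first possibility, and Lemma~\ref{lem:pendant}(ii) excludes the second.
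\end{proof}

We may thus assume that $G$ is not awkward. Parts (b)--(e) are trivial if $\beta(H)\ge10$. So assume that $\beta(H)\le9$. By~\eqref{eq:light}, $r=0$ and $J\le4$.

\begin{claim}\label{cl:extra}
Every $C_i$ is flexible. There is at most one extra edge, and if it exists, it meets two components or a listed core. If $j=0$, then $g=0$ and $J=k+1\le3$.
\end{claim}

\begin{proof}
Let $j=1$. If $J=3$, there is no extra edge, and the components are flexible because $G$ is not awkward. If $J=4$, then~\eqref{eq:light} gives $\sum\gamma_i\le1$, and Lemma~\ref{lem:count1} applies.

Let $j=0$. By the choice of $G$, no listed core meets exactly one edge of $\cE$. Since $\Lambda=\beta(H)\le9$, Lemma~\ref{lem:count2} gives $g=0$. It follows that $J=k+1$, $k\le2$ and all $\beta_i\le9$, so the components are flexible. If $k=2$, each component meets at least two edges of $\cE$, so the extra edge meets both.
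\end{proof}

\begin{proof}[Proof of \textup{(d)}]
Let $w\in V(K)$. By Claim~\ref{cl:extra} and Lemma~\ref{lem:flex}, some minimum transversal of $K$ contains $w$, meets the extra edge if there is one, and has three vertices in each listed core. Add a cover of $G$ that meets the attachment, if there is one. The result is the required minimum transversal of $H$.

It remains to treat $w\in Z$ when $j=1$. Apply (G2) to $w$ and a vertex of the attachment in $Z$. Then use the construction above in $K$, with the appropriate end of $G$ in place of $w$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}, \textup{(c)} and \textup{(e)}]
We may assume that $\beta(H)\le7$. Then $J\le3$ by~\eqref{eq:light}. If $j=0$ and $J=3$, then $\beta(H)=\beta_1+\beta_2\ge8$. So $K=H-Z$, and only two cases remain.

In the first case $j=0$, $J=2$, $k=1$ and $\beta(H)=\beta_1$, and the ends $p,q$ are exclusive in $K$. In the second case $j=1$, $J=3$ and $\beta(H)\ge6$. This already proves (e).

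Consider the second case, in which $\sigma=4$ and $\Lambda\le9$. If $k=2$, then each component has one slot on the attachment and one on an outer edge, so $g=0$ and $\beta(H)=\beta_1+\beta_2-2$. If $k=1$, then $\beta_1+8-2g\le9$ forces $g\ge1$, hence $\beta_1\ge4$, and hence $g\ge2$. By Lemma~\ref{lem:count1}, $g=2$. The two touched cores cannot be matched to different edges of $\cE$, by Lemma~\ref{lem:flex} and the definition of a reduction. So the attachment meets both of them, and $\beta(H)=\beta_1+2$. For both values of $k$ we conclude that $\beta(H)\ge\beta_i+2$ for every $i$, and that each vertex of $K$ lies in a minimum transversal of $K$ meeting the attachment.

In both cases, (G1) and (G2) now show that no exclusive pair of $H$ meets $Z$. Also, every minimum transversal of $K$ extends to one of $H$. So every exclusive pair of $H$ is an exclusive pair of some $C_i$. A configuration as in (b) or (c) therefore lies in a single $C_i$, and $\beta(H)\ge\beta_i$. We are done by induction unless $C_i$ is the stated exception.

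Suppose that $C_i$ is a single edge. It has exactly two slots, at distinct vertices. Take these two vertices and two vertices of $Z$ that meet all inner edges. If $k=2$, add a minimum transversal of the other component through the end of $G$ that it contains. The result is a minimum transversal of $H$. So the three vertices of $C_i$ are not pairwise exclusive in $H$, which settles (c).

Suppose that $C_i$ is a split $F_7$ with tip $z$ and twin $z'$. In the second case $\beta(H)\ge7$, as required. In the first case $K=C_i$. One of the two nonadjacent vertices in (b) must be $z'$, so it suffices to show that $z$ and $z'$ are not exclusive in $H$. If $z\notin\{p,q\}$, let $S$ be a transversal of $F_7$ of size three through $p$ and $q$. It is not a transversal of $K$, since $p,q$ are exclusive in $K$, so it contains $z'$. If $z=p$, say, let $S$ be a transversal of $F_7$ of size three through $q$ and $z'$. In either case $S\cup\{z\}$, together with two vertices of $Z$, is a minimum transversal of $H$.
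\end{proof}

\subsection{Blocks without a light gadget}

Now suppose that $H$ has no light gadget. We put $\cG(H)=\emptyset$, so that $\beta(H)=b(H)$ and parts (d) and (e) hold trivially.

Let $D$ be a vertex of degree three or an exclusive pair. In both cases $\tau(H-D)=\tau(H)-1\ge1$. Let $K$ be a kernel of $H-D$, let $\cE=E(H)\setminus E(K)$, and let $r=n_H-n_K$. Then $(K,\cE)$ is a reduction, which we call the \emph{reduction at $D$}.

At least two edges of $\cE$ meet $D$. For $e\in\cE$, the set $T_e$ is a minimum transversal of $K$ meeting all other edges of $\cE$. So every edge of $\cE$ meets $K$. Every listed core meets at least two edges of $\cE$, as $H$ has no light gadget. Thus all listed gadgets are touched, Lemma~\ref{lem:count2} applies whenever $g\ge1$, and
\begin{equation}\label{eq:step}
b(H)=\Lambda+7r-17.
\end{equation}

\begin{claim}\label{cl:seven}
If $k=1$, $J=2$ and $r=2$, then $\beta_1\ge7$. If $k=2$, $J=3$ and some edge of $\cE$ has two vertices in $C_1$, then $\beta_1\ge7$.
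\end{claim}

\begin{proof}
In the first case, at most one edge contains both vertices outside $K$. So in both cases some $e\in\cE$ has at least two vertices in $C_1$. Choose another edge $e'\in\cE$ that meets $C_1$; when $k=2$, choose it so that the third edge meets $C_2$. Every vertex of $e'\cap V(C_1)$ is exclusive in $C_1$ with every vertex of $e\cap V(C_1)$.

If $\beta_1\le6$, then Lemma~\ref{lem:use} shows that $C_1$ and $e$ form a gadget whose core misses $e'$. This gadget has at most one attachment, a contradiction.
\end{proof}

\begin{claim}\label{cl:types}
If $D$ is an exclusive pair, then $b(H)\ge4$. If moreover $b(H)\le7$, then $r=2$ and the reduction at $D$ has one of the following types.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $k=1$ and $J=2$.
\item $k=2$, $J=3$, $\beta_1,\beta_2\le6$, and no edge of $\cE$ has two vertices in one component.
\item $k=1$, $J=3$, $\beta_1\le4$ and $b(H)=7$.
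\end{enumerate}
\end{claim}

\begin{proof}
We use~\eqref{eq:step} with $r\ge2$. If $g\ge1$, then $\Lambda\ge10$ by Lemma~\ref{lem:count2}, with equality only if $k=1$, $J=3$ and $\beta_1=4$. If $g=0$ and $J\ge k+2$, then $\Lambda\ge10$, with equality only if $k=1$, $J=3$ and $\beta_1=2$. In both cases $b(H)\ge7$, and equality gives (T3) with $r=2$.

Let $g=0$ and $J=k+1$. Then $\Lambda=\sum\beta_i$ and all $\beta_i\ge4$. If $r\ge3$ or $k\ge3$, then $b(H)\ge8$. Let $r=2$. If $k=2$, then $b(H)=\beta_1+\beta_2-3\ge5$, and $b(H)\le7$ gives (T2) by Claim~\ref{cl:seven}. If $k=1$, then $b(H)=\beta_1-3\ge4$ by Claim~\ref{cl:seven}.
\end{proof}

\begin{claim}\label{cl:degone}
If $b(H)\le7$ and $z$ is exclusive with two vertices $x$ and $y$, then $z$ has degree one.
\end{claim}

\begin{proof}
Take the reduction at $\{x,z\}$. Since $r=2$, we have $y\in V(K)$. No minimum transversal of $K$ contains $y$ and meets all edges of $\cE$ that avoid $z$; otherwise we could add $z$ to it.

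Suppose that $z$ has degree at least two. Then exactly one edge $e\in\cE$ avoids $z$, and $J=3$. The edge $e$ has at least two vertices in $K$. They all lie in the component of $y$ and are exclusive with $y$ there. This is impossible in type (T2). In type (T3) it contradicts Lemma~\ref{lem:use}, because a split $F_7$ has $\beta=5$.
\end{proof}

\begin{claim}\label{cl:leaves}
Let $b(H)\le7$, and let $y,z$ be exclusive vertices of degree one. Then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Identifying $y$ and $z$ turns $H$ into $F_7$.
\item After possibly exchanging $y$ and $z$, the vertex $z$ has a neighbour $u$ of degree three such that the reduction at $\{z,u\}$ has type \textup{(T3)}.
\end{enumerate}
\end{claim}

\begin{proof}
The edges through $y$ and $z$ are different. They are disjoint, since a common vertex would contradict Claim~\ref{cl:degone}.

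Suppose first that the four neighbours of $y$ and $z$ all have degree two. Identify $y$ and $z$ to a vertex $w$, and call the resulting linear hypergraph $H'$. As $y$ and $z$ are exclusive, $\tau(H')=\tau(H)$, and the images of the sets $T_e$ show that $H'$ is a block. It is $F_7$-free, because every vertex of degree two in $F_7$ is adjacent to the centre. So $H'\in\cB$. Each gadget in $\cG(H')$ has $w$ in its core, since otherwise it would lift to a pendant gadget of $H$. Hence $|\cG(H')|\le1$, and (a) gives $b(H')\ge2$. But then $b(H)=b(H')+7\ge9$, a contradiction.

We may therefore assume that $z$ lies in an edge $\{z,u,u'\}$ in which $u$ has degree three. The reduction at $\{z,u\}$ has $J=3$. Suppose that it has type (T2), with $u'\in V(C_1)$. The other two edges through $u$ are $\{u,v_1,w_1\}$ and $\{u,v_2,w_2\}$, with $v_1,v_2\in V(C_1)$ and $w_1,w_2\in V(C_2)$. No minimum transversal of $K$ meets both of these edges and contains $u'$. Hence $u'$ is exclusive with $v_1$ and $v_2$ in $C_1$, and $w_1,w_2$ are exclusive in $C_2$.

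Since $y$ and $z$ are exclusive, the same holds with $y$ in place of $u'$. If $y\in V(C_1)$, then $u'v_1yv_2$ is a $4$-cycle of exclusive pairs, contrary to (c) and $\beta_1\le6$. So $y\in V(C_2)$. Then $y$ is exclusive with $w_1$ and $w_2$, and $v_1,v_2$ are exclusive. By (c), the components are the single edges $\{u',v_1,v_2\}$ and $\{y,w_1,w_2\}$. This gives (i).
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $b(H)\le6$, and let $z$ be exclusive with nonadjacent vertices $x$ and $y$. By Claim~\ref{cl:degone}, $z$ has degree one. So one of $x,y$, say $x$, is not adjacent to $z$. It suffices to show that identifying $x$ and $z$ gives $F_7$.

Take the reduction at $\{x,z\}$. In type (T1), the vertex $x$ has degree one, and Claim~\ref{cl:leaves} applies. In type (T2), each edge of $\cE$ consists of one vertex from each of $C_1$, $C_2$ and $\{x,z\}$. The three slots of each component lie at distinct, pairwise exclusive vertices. By (c), both components are single edges, and the conclusion follows.
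\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Suppose that $b(H)\le7$ and that there is a triangle or $4$-cycle of exclusive pairs. By Claim~\ref{cl:degone}, all its vertices have degree one. Apply Claim~\ref{cl:leaves} to two consecutive vertices $y,z$. Alternative (i) would leave $H$ with only two vertices of degree one, so (ii) holds.

In the reduction at $\{z,u\}$, all edges of $\cE$ contain $u$. So every minimum transversal of $K$ extends to one of $H$. Take consecutive vertices $y_1,y_2$ of the cycle, both different from $z$. They are exclusive in $K$, and their edges are disjoint by Claim~\ref{cl:degone}. Thus $y_1$ is exclusive in $K$ with two nonadjacent vertices, namely $y_2$ and a neighbour of $y_1$. By (b), $\beta_1\ge5$, which contradicts (T3).
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
By Claim~\ref{cl:types} we may assume that $H$ has no exclusive pair. In particular, it has no vertex of degree one.

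Suppose that $H$ is $2$-regular, and let $\Gamma$ be the intersection graph of its edges. Then $\tau(H)=m_H-\nu(\Gamma)$, where $\nu$ is the matching number, and deleting an edge $e$ gives transversal number $m_H-1-\nu(\Gamma-e)$. So criticality says that every vertex of $\Gamma$ is missed by a maximum matching. By Gallai's lemma~\cite[Theorem~3.1.13]{LoPl86}, a connected graph with this property has odd order. This contradicts $3m_H=2n_H$.

Hence some vertex $v$ of degree three has a neighbour $x$ of degree two. Take the reduction at $v$. A second vertex outside $K$ would be exclusive with $v$, so $r=1$. By~\eqref{eq:step}, we must show that $\Lambda\ge12$. Write the edges through $v$ as $\{v\}\cup A_l$ for $l=1,2,3$; the pairs $A_l$ are disjoint.

\medskip\noindent\emph{Case 1: $g=0$.}
The vertex $x$ has degree one in $K$, so its component has $\beta_i\ge4$. Thus $\Lambda\ge12$ if $J\ge k+2$. The same holds if $J=k+1$ and $k\ge3$. Since $J\ge3$, only the case $k=2$, $J=3$ remains. Each component then contains at most one of the pairs $A_l$.

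If each component contains a pair, then $\Lambda\ge14$ by Claim~\ref{cl:seven}. If only $C_1$ contains a pair, say $A_1$, then the vertices of $A_2$ and $A_3$ in $C_1$ are exclusive with both vertices of $A_1$. So $\beta_1\ge8$ by (c). If neither component contains a pair, then the slots of each component form a triangle of exclusive pairs. The components are not both single edges, since $H\ne F_7$. So one of them has $\beta_i\ge8$. In each case $\Lambda\ge12$.

\medskip\noindent\emph{Case 2: $g\ge1$.}
By Lemma~\ref{lem:count2}, we may assume that $k=g=1$, $J=3$ and $\beta_1\le5$. We derive a contradiction. Let $G$ be the listed gadget and $Z$ its core. By (e), $C:=K-Z$ is a block with $\beta(C)\le5$. A minimum transversal of $C$ together with a cover of $G$ is a minimum transversal of $K$. At least two of the pairs $A_l$ meet $Z$.

Suppose that $A_1$ and $A_2$ meet $Z$ and that $A_3\subseteq V(C)$. By (G2), some $3$-subset of $Z$ meets $A_1$, $A_2$ and all edges of $G$, except possibly the outer edge with end $p$, say. Hence $p$ is exclusive in $C$ with both vertices of $A_3$. By (G1), so is every vertex of $A_1\cup A_2$ that lies in $C$. Lemma~\ref{lem:use} shows that all these vertices equal $p$, and that $C$ and $\{v\}\cup A_3$ form a gadget with core $V(C)\setminus\{p\}$. Its only attachment is the other outer edge of $G$. So it is light, a contradiction.

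Thus all three pairs meet $Z$. By the degree bound, they meet it only in the five vertices of degree two in $G$. So some pair, say $A_1$, is not contained in $Z$. Whenever a pair is not contained in $Z$, no cover meets both of the other pairs; otherwise a minimum transversal of $K$ would meet all three.

If no pair is contained in $Z$, we obtain three of the five vertices, no two of which lie in a cover. Otherwise, say $A_3\subseteq Z$. No vertex of $A_2\cap Z$ lies in a cover with a vertex of $A_3$. If $A_2\not\subseteq Z$, the same holds for the vertex of $A_1\cap Z$. Either way, the pairs that lie in no cover contain a $4$-cycle. Both outcomes contradict (G3).
\end{proof}

This completes the proof of Proposition~\ref{prop:key}.

\section{\texorpdfstring{Sidon subsets in $(4,5)$-sets}{Sidon subsets in (4,5)-sets}}\label{sec:main}

\subsection{\texorpdfstring{The lower bound on $c_*$}{The lower bound on c*}}

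\begin{proof}[Proof of Theorem~\ref{thm:tau}]
Subhypergraphs of admissible hypergraphs are admissible. Let $H$ be a counterexample with $n_H+m_H$ minimal. Then $H$ is a block.

If a vertex $v$ has degree at least four, then
\[
11\tau(H)\le11+11\tau(H-v)\le11+3(n_H-1)+2(m_H-4)=3n_H+2m_H.
\]
So the maximum degree is at most three. Since $m_H\le n_H-2$, the hypergraph $H$ is not $3$-regular. Thus $H\in\cB$. If $H$ has a pendant gadget with core $Z$, then
\[
11\tau(H)\le33+11\tau(H-Z)\le33+3(n_H-7)+2(m_H-6)=3n_H+2m_H.
\]
So $\cG(H)=\emptyset$, and Proposition~\ref{prop:key}(a) gives $b(H)\ge2$. Using $m_H\le n_H-2$ once more, we get
\[
33\tau(H)\le7n_H+8m_H+6\le3(3n_H+2m_H)+2.
\]
As $11\tau(H)$ is an integer, $11\tau(H)\le3n_H+2m_H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be a $(4,5)$-set with $n\ge2$ elements. By Lemma~\ref{lem:ap} and Theorem~\ref{thm:tau},
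\[
h(A)=n-\tau(H(A))\ge n-\frac{3n+2(n-2)}{11}=\frac{6n+4}{11}.
\]
Together with $f(1)=1$, this gives $c_*\ge\frac6{11}$. It also gives $f(14)\ge8$, and the example of Ma and Tang~\cite[Lemma~5.1]{MaTa26} gives $f(14)\le8$.
\end{proof}

\subsection{Sharpness for admissible hypergraphs}

Let $M$ be the hypergraph on $u,w,x_1,x_2,x_3,y_1,y_2,y_3$ with the six edges
\[
\{u,x_i,y_i\},\qquad\{w,y_i,x_{i+1}\}\qquad(i\in\mathbb Z/3\mathbb Z).
\]
Deleting $u$ and $w$ from these edges leaves a hexagon with colour classes $X=\{x_1,x_2,x_3\}$ and $Y=\{y_1,y_2,y_3\}$. Adding $X$ and $Y$ to $M$ as edges would give the affine plane of order three with one point deleted.

Take disjoint copies $M_1,\dots,M_k$ of $M$ and further disjoint edges $Q_j=\{r_j,s_j,t_j\}$ for $0\le j\le k$. Join each $M_j$ to $Q_{j-1}$ and to $Q_j$ by the two \emph{links}
\[
\bigl\{\{x_1,x_2,r_{j-1}\},\{x_1,x_3,s_{j-1}\}\bigr\}
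\qquad\text{and}\qquad
\bigl\{\{y_1,y_2,r_j\},\{y_1,y_3,t_j\}\bigr\},
\]
where the $x_i$ and $y_i$ are taken in $M_j$. The resulting hypergraph $H_k$ is connected and linear, with $11k+3$ vertices and $11k+1$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first show that $H_k$ is admissible. For a vertex set $U$, let $s(U)$ be $|U|$ minus the number of edges inside $U$. We need $s(U)\ge2$ whenever $|U|\ge2$. This holds in a single edge. It holds in $M$, since the edges inside $U$ correspond to a matching of the hexagon if $U$ contains exactly one of $u,w$, and to a subgraph of the hexagon if it contains both.

The condition survives when two disjoint hypergraphs are joined by a link. Indeed, let $U_1,U_2$ be the parts of $U$ on the two sides. If $U$ contains one edge of the link, then one part has at least two vertices and the other is nonempty, so $s(U)\ge2+1-1$. If it contains both edges, then both parts have at least two vertices, so $s(U)\ge2+2-2$. If it contains neither, then $s(U)=s(U_1)+s(U_2)\ge2$. So $H_k$ satisfies the condition.

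Every partition of $V(F_7)$ into two nonempty parts is crossed by at least two edges, and by at least three if both parts have at least two vertices. Hence no copy of $F_7$ crosses a link, and any copy lies in some $M_j$. Its centre would be $u$ or $w$, say $u$, and it would have two disjoint edges avoiding $u$. But all edges of $M$ that avoid $u$ contain $w$. Thus $H_k$ is admissible.

Now let $T$ be a transversal of $H_k$. Let $\varepsilon_j$ count how many of the two classes $X,Y$ of $M_j$ are missed by $T$. We claim that $|T\cap V(M_j)|\ge4-\varepsilon_j$. If $T$ contains both $u$ and $w$, this is clear. If it contains exactly one of them, it also meets three disjoint edges of the hexagon. If it contains neither, it meets all edges of the hexagon, and the only $3$-sets that do so are $X$ and $Y$.

If $T$ misses the class $X$ of $M_j$, then $r_{j-1},s_{j-1}\in T$. If it misses $Y$, then $r_j,t_j\in T$. So each missed class forces one more vertex of $T$ in the adjacent triple, and
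\[
\sum_{j=0}^k|T\cap Q_j|\ge k+1+\sum_{j=1}^k\varepsilon_j.
\]
Altogether $|T|\ge5k+1$. Theorem~\ref{thm:tau} gives $\tau(H_k)\le5k+1$, so equality holds.
\end{proof}

\end{document}
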